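\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\KK{\mathbb{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Connectivity of the Brookes--Groves invariant]
{Connectivity of the Brookes--Groves invariant of modules over quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a simple module over a quantum torus, or over any crossed product of a division ring by $\ZZ^n$. Its Brookes--Groves invariant $\Delta(M)$ is a rational polyhedral fan, which generalizes the tropical variety of a prime ideal. We prove that $\Delta(M)$ is connected through codimension one. If it has dimension $d$, it stays so after any $d-1$ closed facets are removed, and this number is best possible.

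As a consequence, a pure module splits, up to codimension two, along the connected components of its facet graph. Two simple modules of the same dimension have a non-split extension only if their fans meet in codimension at most one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a division ring, $\Gamma$ a free abelian group of rank $n$, and $A=\bigoplus_{\gamma\in\Gamma}A_\gamma$ a crossed product of $D$ by $\Gamma$. This means that $A$ is a $\Gamma$-graded ring, $A_0=D$, and every $A_\gamma$ contains a unit. Laurent polynomial rings, quantum tori, and rings of linear difference operators with rational coefficients are all of this form.

Put $V=\Hom(\Gamma,\RR)$. To a finitely generated $A$-module $M\neq0$, Brookes and Groves \cite{BrG} attached the cone
\[
\Delta(M)=\{0\}\cup\Bigl\{\chi\in V\Bigm| M\text{ is not finitely generated over }\bigoplus_{\chi(\gamma)\ge0}A_\gamma\Bigr\},
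\]
following the work of Bieri and Strebel \cite{BS} on metabelian groups. It plays for $A$ the part that the characteristic variety plays for rings of differential operators. If $A$ is a Laurent polynomial ring over a field and $M=A/I$, it is the tropical variety of $I$ for the trivial valuation.

For a prime ideal $I$ the shape of this set is well understood. It is a rational polyhedral fan of pure dimension $d=\dim A/I$ \cite{BiG}. It is connected through codimension one \cite{BJSST,CP}; see \cite{EKL} for an earlier connectedness theorem. Maclagan and Yu \cite{MY} proved that a pointed fan structure on it remains connected through codimension one when any $d-1$ closed facets are removed, and \cite{GHM} extends this to positive characteristic.

For general $A$, the dimension of $\Delta(M)$ is the Gelfand--Kirillov dimension of $M$ \cite{BrG}, and Wadsley proved polyhedrality and purity \cite{W1,W2}. The connectivity statements have had no counterpart. To formulate one, choose a fan $\Sigma$ of pointed rational cones with support $\Delta(M)$, and let $d$ be its dimension. We call the cones of dimension $d$ \emph{facets} and those of dimension $d-1$ \emph{ridges}. The \emph{facet graph} has the facets as vertices, two of them being joined when they share a ridge.

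\begin{question}\label{q:main}
Is the facet graph of a simple $A$-module connected?
\end{question}

We have found neither this question nor an answer to it in print. The commutative proofs use points, compactifications or Bertini theorems for the variety defined by $I$, and a module over $A$ comes with no such variety. We answer the question in the strong form of Maclagan and Yu. For $d\le1$ there is nothing to prove.

\begin{theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:graph} below]
Let $M$ be a simple $A$-module, or more generally a pure uniform one, of dimension $d\ge2$. Then its facet graph is connected. It remains connected after any $d-1$ facets are deleted together with all their faces.
\end{theorem}

No condition is placed on the characteristic, on $D$, or on the commutation relations of $A$. The bound $d-1$ is sharp (Example~\ref{ex:sharp}). For modules which need not be uniform, we obtain a decomposition.

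\begin{theorem}[Theorem~\ref{thm:split} and Corollary~\ref{cor:ext} below]
Let $d\ge2$.
\begin{enumerate}
\item Let $M$ be pure of dimension $d$, and let $\Delta(M)=\Delta_1\cup\Delta_2$ be a division into two non-empty unions of facets with $\dim(\Delta_1\cap\Delta_2)\le d-2$. Then $M$ embeds in a module $M_1\oplus M_2$ with $\Delta(M_i)=\Delta_i$, and the cokernel has dimension at most $d-2$.
\item If $N$ and $N'$ are simple of dimension $d$ and $\Ext^1_A(N',N)\neq0$, then $\dim(\Delta(N)\cap\Delta(N'))\ge d-1$.
\end{enumerate}
\end{theorem}

Our tool is the space of formal Laurent series solutions of $M$. In \S\ref{sec:series} we attach a space of solutions to each pointed cone, and show that it splits when the cone is cut by a hyperplane along which there is no point of $\Delta(M)$. In \S\ref{sec:proj} we project $\Delta(M)$ onto $\RR^d$. We prove that the inverse image of a connected open cone with convex hull $\RR^d$ is connected (Theorem~\ref{thm:tube}). The reason is that a disconnection would make the local splittings patch to an idempotent endomorphism of a dual module of $M$. The two theorems above are deduced in \S\ref{sec:graph} and \S\ref{sec:modules}.

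The idea of turning a disconnection into an idempotent comes from commutative algebra, in the work of Hartshorne \cite{Har} and Hochster and Huneke \cite{HH}. Vogan's theorem \cite[Theorem~4.6]{Vog} on associated varieties is a noncommutative result of the same kind, but it rests on a commutative associated graded ring. For commutative $A$, our argument gives a proof of the constant coefficient, pointed case of \cite{MY,GHM} that uses no Bertini theorem. Those papers also allow a non-trivial valuation on the coefficients, which we do not treat.

\section{Preliminaries}

Fix a unit $u_\gamma\in A_\gamma$ for each $\gamma$, so that $A_\gamma=Du_\gamma=u_\gamma D$. For $S\subset\Gamma$ we write $A_S=\bigoplus_{\gamma\in S}A_\gamma$, and we use abbreviations such as $A_{\chi\ge c}$. Note that $A_SA_T=A_{S+T}=A_TA_S$. The ring $A$ is a domain. If $S$ is a finitely generated submonoid, then $A_S$ is a quotient of an iterated skew polynomial ring over $D$, so it is left and right Noetherian.

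The letters $M$ and $N$ denote finitely generated right $A$-modules, and $\Delta(0)=\emptyset$. Let $X$ be a finite generating set of $M$. For $\chi\neq0$ we have
\begin{equation}\label{eq:criterion}
\chi\notin\Delta(M)\iff X\subset XA_{\chi>0}\iff M=XA_{\chi\ge c}\ \text{ for all }c\in\RR.
\end{equation}
Indeed, if $M$ is finitely generated over $A_{\chi\ge0}$, then $M=XA_{\chi\ge c}$ for some $c$, and multiplication by the units $u_\gamma$ gives this for all $c$. If $X\subset XA_{\chi>0}$, then $X\subset XA_{\chi\ge\delta}$ for some $\delta>0$, and iteration gives the last condition. The other implications are clear.

We use the following published results.

\begin{theorem}[\cite{BrG}, \cite{W1}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item If $N$ is a submodule of $M$, then $\Delta(M)=\Delta(N)\cup\Delta(M/N)$.
\item The set $\Delta(M)$ is a finite union of rational polyhedral cones. Its dimension is the Gelfand--Kirillov dimension of $M$ over $D$.
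\end{enumerate}
\end{theorem}

We denote this dimension by $\dim M$. A module $M\neq0$ is \emph{pure} if all its non-zero submodules have dimension $\dim M$. It is \emph{uniform} if any two non-zero submodules have non-zero intersection. It is \emph{critical} if $\dim M/N<\dim M$ for every submodule $N\neq0$. Simple modules are critical, and so is $A/I$ for a prime ideal $I$ of a commutative $A$. By Theorem~\ref{thm:known}(1), a critical module is pure and uniform.

With $\Sigma$ as in the Introduction, Question~\ref{q:main} is the first of three problems.

\begin{problem}\label{prob}
\leavevmode
\begin{enumerate}
\item Decide whether the facet graph of a pure uniform module is connected.
\item Find how many closed facets can always be removed without disconnecting it.
\item Describe a pure module whose facet graph is disconnected.
\end{enumerate}
\end{problem}

\section{Series solutions attached to a cone}\label{sec:series}

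In this section $M$ is arbitrary and $\Delta=\Delta(M)$. For a rational polyhedral cone $C\subset V$, let
\[
C^\vee=\{\gamma\in\Gamma\mid \chi(\gamma)\ge0\text{ for all }\chi\in C\}.
\]
This is a finitely generated monoid. The next lemma is a form of the geometric lemma of Bieri and Strebel \cite{BS}. We recall its proof in the Appendix.

\begin{lemma}\label{lem:BS}
If $C\cap\Delta\subset\{0\}$, then $M$ is finitely generated over $A_{C^\vee}$.
\end{lemma}

\subsection{Spaces of solutions}
Let $\widetilde A=\prod_{\gamma}A_\gamma$ be the $A$-bimodule of all formal series, and let
\[
M^*=\Hom_A(M,\widetilde A).
\]
This is a left $A$-module. For $\varphi\in M^*$, let $\varphi_0(m)\in D$ be the constant term of $\varphi(m)$. The map $\varphi\mapsto\varphi_0$ is a bijection from $M^*$ onto $\Hom_D(M,D)$, with inverse given by
\begin{equation}\label{eq:series}
\varphi(m)=\sum_{\gamma\in\Gamma}\varphi_0(mu_\gamma^{-1})\,u_\gamma .
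\end{equation}

From now on a \emph{pointed cone} means a rational polyhedral cone that contains no line. For such a cone $C$, there is $\theta\in\Gamma$ on which every $\chi\in C\setminus\{0\}$ is positive. Any given translate of $C^\vee$ contains $k\theta+C^\vee$ for large $k$. Hence the set $J_C$ of series whose support misses some translate of $-C^\vee$ is a sub-bimodule of $\widetilde A$. We put
\[
M^*_C=\Hom_A(M,J_C).
\]
It is a left $A$-submodule of $M^*$, and it increases with $C$. By \eqref{eq:series},
\begin{equation}\label{eq:carried}
\varphi\in M_C^*\iff\varphi_0(XA_{\gamma+C^\vee})=0\ \text{ for some }\gamma\in\Gamma.
\end{equation}

\begin{lemma}\label{lem:vanish}
Let $C$ be a pointed cone.
\begin{enumerate}
\item If $C\cap\Delta\subset\{0\}$, then $M_C^*=0$ and $\Ext^1_A(M,J_C)=0$.
\item If $C$ is a ray contained in $\Delta$, then $M_C^*\neq0$.
\end{enumerate}
\end{lemma}

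\begin{proof}
(1) If $C=\{0\}$ then $J_C=0$, so assume $C\neq\{0\}$, and take $\theta$ as above. Let $m\in M$. By Lemma~\ref{lem:BS}, $M$ is a Noetherian $A_{C^\vee}$-module. So the increasing chain $mA_{-k\theta+C^\vee}$ $(k\ge0)$ stops, and $mA_{-(k+1)\theta}\subset mA_{-k\theta+C^\vee}$ for some $k$. Multiplying by $A_{(k+1)\theta}$, we get
\[
m(1-\beta)=0\qquad\text{for some }\beta\in A_{\theta+C^\vee}.
\]

Suppose that $f\in J_C$ has no terms in $\gamma-C^\vee$. Then $f\beta^k$ has no terms in $\gamma+k\theta-C^\vee$, and these sets increase to $\Gamma$. Thus $\sum_{k\ge0}f\beta^k$ converges termwise to an element of $J_C$, and right multiplication by $1-\beta$ is bijective on $J_C$. In particular $M_C^*=0$.

Now choose such an element $\beta_x$ for each $x\in X$. Let $N$ be the kernel of the surjection from $P=\bigoplus_xA/(1-\beta_x)A$ onto $M$. Since $A$ is a domain,
\[
\Ext^1_A(P,J_C)=\bigoplus_xJ_C/J_C(1-\beta_x)=0.
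\]
By \eqref{eq:criterion}, $C\cap\Delta(P)\subset\{0\}$. The same then holds for $N$, so $\Hom_A(N,J_C)=0$ by what we have just proved. The long exact sequence gives $\Ext^1_A(M,J_C)=0$.

(2) Here $XA_{C^\vee}$ is a proper $D$-subspace of $M$. Take a non-zero functional that vanishes on it, and apply \eqref{eq:carried}.
\end{proof}

\subsection{Cutting a cone by hyperplanes}
Let $H\subset\Gamma$ be finite. For $\varepsilon\in\{\pm1\}^H$, the corresponding \emph{chamber} of $C$ is
\[
C_\varepsilon=\{\chi\in C\mid\varepsilon_\eta\,\chi(\eta)\ge0\text{ for all }\eta\in H\}.
\]

\begin{lemma}\label{lem:cut}
Let $C$ be a pointed cone. Assume that $\chi(\eta)\neq0$ for all $\eta\in H$ and all non-zero $\chi\in C\cap\Delta$. Then $M_C^*=\bigoplus_\varepsilon M^*_{C_\varepsilon}$.
\end{lemma}

\begin{proof}
By induction we may assume $H=\{\eta\}$. Let $C_+$ and $C_-$ be the two chambers, and put $C_0=C_+\cap C_-$. We have
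\[
C_+^\vee\cap C_-^\vee=C^\vee,\qquad C_+^\vee\cup C_-^\vee=C_0^\vee.
\]
The second equality holds because a segment from $C_+$ to $C_-$ meets $C_0$.

Suppose that a series has no terms in $\gamma_+-C_+^\vee$ and none in $\gamma_--C_-^\vee$. Choose $\gamma$ in $(\gamma_+-C^\vee)\cap(\gamma_--C^\vee)$. Then the series has no terms in $\gamma-C_0^\vee$. Hence $J_{C_+}\cap J_{C_-}=J_{C_0}$.

Next let $f$ have no terms in $\gamma-C^\vee$. The part of $f$ supported on $\gamma-C_+^\vee$ has no terms in $\gamma-C_-^\vee$, and the rest of $f$ has none in $\gamma-C_+^\vee$. Hence $J_{C_+}+J_{C_-}=J_C$.

We thus have an exact sequence
\[
0\to J_{C_0}\to J_{C_+}\oplus J_{C_-}\to J_C\to0.
\]
Apply $\Hom_A(M,-)$, and use Lemma~\ref{lem:vanish}(1) for $C_0$.
\end{proof}

\section{Finite projections of the fan}\label{sec:proj}

Throughout this section $M$ is pure of dimension $d\ge2$, and $\Delta=\Delta(M)$. For a direct summand $\Lambda\subset\Gamma$ of rank $d$, let
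\[
\pi:V\to V_\Lambda=\Hom(\Lambda,\RR)
\]
be the restriction map. We call $\Lambda$ \emph{admissible} if $\pi$ is injective on the linear span of each cone of $\Sigma$. A general $\Lambda$ is admissible. We fix one and put $B=A_\Lambda$.

\subsection{The module over the subtorus}
Lemma~\ref{lem:BS}, applied to $C=\ker\pi$, shows that $M$ is finitely generated over $B$. From now on $X$ generates $M$ over $B$.

Write $\Gamma=\Lambda\oplus\Lambda'$, and choose bases $(e_i)$ of $\Lambda$ and $(f_j)$ of $\Lambda'$. Let $|\cdot|$ be the $\ell^1$-norm on $\Gamma$ in these bases, and let $\|y\|=\max_i|y(e_i)|$ for $y\in V_\Lambda$. Choose an integer $R>0$ such that
\begin{equation}\label{eq:R}
XA_{\pm f_j}\subset XA_{\{\mu\in\Lambda\,:\,|\mu|\le R\}}\qquad\text{for all }j.
\end{equation}
For a rational point $y\neq0$ of $V_\Lambda$, let $T_y$ be the pointed cone generated by the box
\[
\{\chi\in V\mid\pi(\chi)=y,\ |\chi(f_j)|\le R\|y\|\text{ for all }j\}.
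\]

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Every $\chi\in\Delta$ satisfies $|\chi(f_j)|\le R\|\pi(\chi)\|$ for all $j$.
\item The $B$-module $M$ is torsion-free.
\item An element $\varphi\in M^*$ lies in $M^*_{T_y}$ if and only if $\varphi_0(XB_{y\ge c})=0$ for some $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\chi(f_j)<-R\|\pi(\chi)\|$; the other sign is similar. By \eqref{eq:R},
\[
X\subset XA_{f_j}A_{-f_j}\subset XA_{\chi>0},
\]
so $\chi\notin\Delta$.

(2) The ring $B$ is an Ore domain and is normalized by each $u_\gamma$. So the $B$-torsion elements form an $A$-submodule $N$. Take finitely many generators $x$ of $N$, and non-zero elements $b_x\in B$ with $xb_x=0$. For $y$ outside a finite union of hyperplanes, $y$ attains its minimum on the support of each $b_x$ at a single point, and then $x\in xB_{y>0}$. By \eqref{eq:criterion}, $\pi(\Delta(N))$ is contained in those hyperplanes. Therefore $\dim N<d$, and $N=0$ by purity.

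(3) Let $\mu\in\Lambda$ and $\nu\in\Lambda'$. Induction on $|\nu|$ and \eqref{eq:R} give
\[
XA_{\mu+\nu}\subset XA_{\{\mu'\in\Lambda\,:\,|\mu'-\mu|\le R|\nu|\}}.
\]
Moreover, $\mu+\nu\in T_y^\vee$ if and only if $y(\mu)\ge R\|y\|\,|\nu|$. Hence $XA_{T_y^\vee}=XB_{y\ge0}$. Every translate of $T_y^\vee$ contains a translate by an element of $\Lambda$, so the assertion follows from \eqref{eq:carried}.
\end{proof}

\subsection{The dual module}
Let $E$ be the set of those $\varphi\in M^*$ for which the support of every $\varphi(m)$ meets each coset of $\Lambda$ in a finite set. It is a left $A$-submodule of $M^*$.

Write $\varphi^\Lambda(m)$ for the part of $\varphi(m)$ supported on $\Lambda$. The part supported on $\gamma+\Lambda$ is $\varphi^\Lambda(mu_\gamma^{-1})u_\gamma$. Together with \eqref{eq:series}, this shows that $\varphi\mapsto\varphi^\Lambda$ is an isomorphism of left $B$-modules
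\[
E\xrightarrow{\ \sim\ }\Hom_B(M,B).
\]

\begin{lemma}\label{lem:E}
\leavevmode
\begin{enumerate}
\item There are $\varphi_1,\dots,\varphi_r\in E$ such that $(\varphi_1^\Lambda,\dots,\varphi_r^\Lambda):M\to B^r$ is injective.
\item Let $\Omega\subset V_\Lambda\setminus\{0\}$ be an open cone with convex hull $V_\Lambda$. Then $E=\bigcap_yM^*_{T_y}$, where $y$ runs over the rational points of $\Omega$.
\item We have $\pi(\Delta)=V_\Lambda$.
\item If $M$ is uniform, then the left $A$-module $E$ is indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\KK$ be the division ring of fractions of $B$. By Lemma~\ref{lem:basic}(2), $M$ embeds in the finite-dimensional space $M_\KK=M\otimes_B\KK$. We identify $E$ with a left $B$-submodule of the dual of $M_\KK$. Clearing denominators on the left shows that $E$ spans this dual. This proves (1).

(2) By Lemma~\ref{lem:basic}(3), $\varphi$ lies in $M^*_{T_y}$ exactly when $y$ is bounded below on the support of $\varphi^\Lambda(x)$ for all $x\in X$. Finitely many rational points of $\Omega$ span $V_\Lambda$ positively. A subset of $\Lambda$ on which all of them are bounded below is finite.

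(3) For each rational $y\neq0$ we have $0\neq E\subset M^*_{T_y}$. So $T_y$ contains a non-zero point of $\Delta$, by Lemma~\ref{lem:vanish}(1). Thus the closed cone $\pi(\Delta)$ contains all rational points.

(4) Suppose that $E=E_1\oplus E_2$ with both summands non-zero. Every element of $\KK E_1$ has a non-zero left $B$-multiple in $E_1$, so $\KK E_1\cap E_2=0$. Hence $\KK E_1$ is a proper subspace of the dual of $M_\KK$. It follows that there is $m\neq0$ in $M$ with $\varphi^\Lambda(m)=0$ for all $\varphi\in E_1$. As $E_1$ is stable under the $u_\gamma$, we get $\varphi(m)=0$ for all $\varphi\in E_1$.

So the common kernel of $E_1$ is a non-zero $A$-submodule of $M$, and the same is true for $E_2$. By (1) these two submodules have zero intersection, and $M$ is not uniform.
\end{proof}

\subsection{Connectedness of inverse images}

\begin{theorem}\label{thm:tube}
Let $M$ be pure and uniform of dimension $d\ge2$, and let $\Lambda$ be admissible. Let $\Omega\subset V_\Lambda\setminus\{0\}$ be a connected open cone with convex hull $V_\Lambda$. Then $\Delta\cap\pi^{-1}(\Omega)$ is connected.
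\end{theorem}

\begin{proof}
Suppose that $\Delta\cap\pi^{-1}(\Omega)$ is the disjoint union of two non-empty relatively open sets $Y_1$ and $Y_2$. Each of them is a union of open rays.

\smallskip
\emph{Step 1: local projectors.}
Let $C$ be a pointed cone with $\pi(C\setminus\{0\})\subset\Omega$. We say that a finite set $H\subset\Gamma$ \emph{separates} $C$ if it satisfies the hypothesis of Lemma~\ref{lem:cut} and no chamber $C_\varepsilon$ meets both $Y_1$ and $Y_2$. In that case, let $p_{C,H}$ be the projector of $M_C^*$ onto the sum of the $M^*_{C_\varepsilon}$ with $C_\varepsilon\cap Y_1\neq\emptyset$, along the other summands. It is left $A$-linear. A chamber that meets neither $Y_1$ nor $Y_2$ contributes zero, by Lemma~\ref{lem:vanish}(1).

Suppose that $C'\subset C$, and that $H'\supset H$ separates $C'$. Each chamber of $C'$ lies in a chamber of $C$, and if the former meets $Y_i$, then so does the latter. Therefore $p_{C',H'}$ is the restriction of $p_{C,H}$. Comparing two separating sets with their union, we see that $p_C=p_{C,H}$ does not depend on $H$. Moreover, a set that separates $C$ also separates $C'$, and $p_C$ restricts to $p_{C'}$.

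\smallskip
\emph{Step 2: existence of separating sets.}
Fix $y_0\in\Omega$. The fibre $\Xi=\Delta\cap\pi^{-1}(y_0)$ is finite. Any two of its points are linearly independent, because they have the same non-zero image. So we can choose a finite set $H\subset\Gamma$ on which no point of $\Xi$ takes the value $0$, and on which distinct points of $\Xi$ have distinct sign vectors.

Let $U\subset\Omega\cup\{0\}$ be a pointed cone with $y_0$ in its interior. Choose $\theta\in\Lambda$ such that $y(\theta)\ge\|y\|$ on $U$, and put
\[
C=\{\chi\in V\mid\pi(\chi)\in U,\ |\chi(f_j)|\le R\chi(\theta)\text{ for all }j\}.
\]
This is a pointed cone with $\pi(C\setminus\{0\})\subset\Omega$. It contains $T_y$ for every rational $y\in U\setminus\{0\}$.

By Lemma~\ref{lem:basic}(1), the map $\pi$ is proper on $\Delta$. So if $U$ is narrow enough, every non-zero $\chi\in\Delta$ with $\pi(\chi)\in U$ is, after rescaling, as close as we wish to a point of $\Xi$. It then has the same sign vector on $H$ as that point, and lies in the same $Y_i$. Thus $H$ separates $C$.

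\smallskip
\emph{Step 3: patching.}
Let $\varphi\in E$. By Steps 1 and 2, $p_{T_y}\varphi$ is defined for every rational $y\in\Omega$, and it equals $p_C\varphi$ for all rational $y$ in the interior of $U$. These interiors cover the connected set $\Omega$, and any two that overlap have a rational point in common. Hence $p_{T_y}\varphi$ is independent of $y$, and we call it $p\varphi$.

Since $p\varphi$ lies in every $M^*_{T_y}$ with $y\in\Omega$ rational, it belongs to $E$ by Lemma~\ref{lem:E}(2). So $p$ is an idempotent endomorphism of the left $A$-module $E$, and Lemma~\ref{lem:E}(4) gives $p=0$ or $p=1$. Exchanging $Y_1$ and $Y_2$ replaces $p$ by $1-p$. We may therefore assume that $p=0$.

\smallskip
\emph{Step 4: the contradiction.}
Rational points are dense in $\Delta$, so there is a rational $\chi\in Y_1$. Put $y=\pi(\chi)$. Then $\chi\in T_y$ by Lemma~\ref{lem:basic}(1). Choose a set that separates $T_y$, and let $C_1,\dots,C_s$ be the chambers of $T_y$ that miss $Y_1$. Since $p=0$, we have $E\subset\sum_kM^*_{C_k}$.

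Take $\varphi_1,\dots,\varphi_r$ as in Lemma~\ref{lem:E}(1), and let
\[
L=\{m\in M\mid\varphi_i^\Lambda(m)\in B_{y\ge0}\text{ for all }i\}.
\]
As $y$ is rational, the ring $B_{y\ge0}$ is Noetherian. The module $L$ embeds in $(B_{y\ge0})^r$, so it is finitely generated over this ring. Hence $L\subset XB_{y\ge c}$ for some $c$.

By \eqref{eq:carried}, there is $\gamma\in\Gamma$ such that each $(\varphi_i)_0$ vanishes on
\[
W=W_1\cap\dots\cap W_s,\qquad\text{where }W_k=XA_{\gamma+C_k^\vee}.
\]
(For $s=0$ we read $W=M$.) Each $W_k$ is stable under $B_{y\ge0}$, because $C_k\subset T_y$. For $m\in W$, formula \eqref{eq:series} then shows that $\varphi_i^\Lambda(m)\in B_{y>0}$ for all $i$. Therefore
\[
W\subset L\subset XB_{y\ge c}.
\]

By Lemma~\ref{lem:vanish}(2), there is a non-zero $\psi\in M^*_{\RR_{\ge0}\chi}\subset M^*_{T_y}$. By Lemma~\ref{lem:basic}(3), $\psi_0$ vanishes on $XB_{y\ge c'}$ for some $c'$. Choose $\mu\in\Lambda$ with $y(\mu)\ge c'-c$. Then $\psi_0$ vanishes on $Wu_\mu=\bigcap_kW_ku_\mu$.

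A functional that vanishes on a finite intersection of $D$-subspaces is a sum of functionals that vanish on the individual subspaces. So \eqref{eq:carried} gives $\psi\in\sum_kM^*_{C_k}$. But $\psi$ also lies in the summand of the chamber containing $\chi$, which is not one of the $C_k$. This contradicts Lemma~\ref{lem:cut}.
\end{proof}

\section{Structure of the facet graph}\label{sec:graph}

We now solve parts (1) and (2) of Problem~\ref{prob}. The first assertion below is due to Wadsley \cite{W2}; we include it because Theorem~\ref{thm:tube} gives a short proof. In the second, the device of choosing linear forms adapted to the removed cones is close to the choice of slicing hyperplanes in \cite{MY}.

\begin{theorem}\label{thm:main}
Let $M$ be pure and uniform of dimension $d\ge2$, and let $\Delta=\Delta(M)$.
\begin{enumerate}
\item Every maximal cone of $\Sigma$ has dimension $d$.
\item Let $Z_0\subset V$ be a finite union of polyhedral cones of dimension at most $d-2$. Let $G_1,\dots,G_{d-1}\subset V$ be closed convex cones, none of which contains a line. Put
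\begin{equation}\label{eq:Z}
Z=Z_0\cup G_1\cup\dots\cup G_{d-1}.
\end{equation}
Then $\Delta\setminus Z$ is non-empty and connected.
\end{enumerate}
\end{theorem}

\begin{proof}
We use repeatedly that a connected open subset of $\RR^d$ stays connected when a finite union of polyhedral cones of dimension at most $d-2$ is removed.

(1) Suppose that $\sigma$ is a maximal cone of dimension less than $d$, and let $\partial\sigma$ be the union of its proper faces. Take an admissible $\Lambda$ and put $\Omega=V_\Lambda\setminus\pi(\partial\sigma)$. This set satisfies the hypotheses of Theorem~\ref{thm:tube}. The relative interior of $\sigma$ is a non-empty open and closed subset of $\Delta\cap\pi^{-1}(\Omega)$. Its complement contains the general points of any facet, which is a contradiction.

(2) We regard $\Gamma_\RR=\Gamma\otimes\RR$ as the space of linear forms on $V$. The set
\[
\mathcal P=\{\ell=(\ell_1,\dots,\ell_{d-1})\in\Gamma_\RR^{d-1}\mid\ell_j>0\text{ on }G_j\setminus\{0\}\text{ for all }j\}
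\]
is non-empty, open and convex. Let $\mathcal P^\circ$ consist of those $\ell\in\mathcal P$ whose members are linearly independent on the span of every facet. The real $(d-1)\times d$ matrices of rank less than $d-1$ form an algebraic set of codimension two. Hence $\mathcal P^\circ$ is open, dense in $\mathcal P$, and connected. For $\ell\in\mathcal P^\circ$, put
\[
W_\ell=\{\chi\in\Delta\setminus Z_0\mid\ell_j(\chi)<0\text{ for all }j\}\subset\Delta\setminus Z.
\]

We claim that $W_\ell$ is non-empty and lies in a single connected component of $\Delta\setminus Z$. Choose $\ell_d$ so that $\rho=(\ell_1,\dots,\ell_d):V\to\RR^d$ is injective on the span of every facet. Each rational map $\pi=(\ell_1',\dots,\ell_d')$ close to $\rho$ is the projection defined by an admissible subgroup, namely the intersection of $\Gamma$ with the span of the $\ell_j'$. By Lemma~\ref{lem:E}(3), $\pi(\Delta)=\RR^d$. The inverses of the maps $\pi$ on the facet spans stay bounded as $\pi$ tends to $\rho$, so also $\rho(\Delta)=\RR^d$. Thus the conditions $\ell_j<0$ define a non-empty open subset of $\Delta$. By (1) it is not contained in $Z_0$, and $W_\ell\neq\emptyset$.

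Now let $\chi,\chi'\in W_\ell$. Take a rational $\pi$ so close to $\rho$ that, for $j<d$, the form $\ell_j'$ is positive on $G_j\setminus\{0\}$ and negative at $\chi$ and $\chi'$. Each $\pi(G_j)$ is then a closed cone, and it meets
\[
O=\{y\in\RR^d\mid y_1\le0,\dots,y_{d-1}\le0\}
\]
only in the origin. The set $O\setminus\{0\}$ is connected. Let $\Omega_0$ be the component of $\RR^d\setminus\bigcup_j\pi(G_j)$ that contains it, and put $\Omega=\Omega_0\setminus\pi(Z_0)$. This is a connected open cone. It is dense in neighbourhoods of the two points $(0,\dots,0,\pm1)$, so its convex hull is $\RR^d$.

By Theorem~\ref{thm:tube}, $\Delta\cap\pi^{-1}(\Omega)$ is a connected subset of $\Delta\setminus Z$. By (1), each of $\chi$ and $\chi'$ lies in a facet, and $\pi$ is an isomorphism on the span of that facet. Since $\pi(\chi)$ and $\pi(\chi')$ lie in $\Omega_0$, both points are in the closure of $\Delta\cap\pi^{-1}(\Omega)$. So they lie in the same component of $\Delta\setminus Z$, and the claim is proved.

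A point of $W_\ell$ remains in $W_{\ell'}$ for all $\ell'$ near $\ell$. The component that contains $W_\ell$ is therefore locally constant in $\ell$, and hence constant on $\mathcal P^\circ$.

Finally, let $\chi\in\Delta\setminus Z$. For each $j$ there is a linear form that is non-negative on $G_j$ and negative at $\chi$. Add to it a small form that is positive on $G_j\setminus\{0\}$, and perturb the resulting tuple into $\mathcal P^\circ$. This gives $\ell\in\mathcal P^\circ$ with $\chi\in W_\ell$. So $\Delta\setminus Z$ has only one component.
\end{proof}

\begin{corollary}\label{cor:graph}
Let $M$ be as in Theorem~\ref{thm:main}. Delete from $\Sigma$ at most $d-1$ facets together with all their faces. Then any two remaining facets are joined by a chain of facets in which consecutive members share a remaining ridge. In particular, the facet graph is connected.
\end{corollary}

\begin{proof}
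Let $Z_0$ be the union of the cones of $\Sigma$ of dimension at most $d-2$. Let the $G_j$ be the deleted facets, completed by copies of $\{0\}$. Then $\Delta\setminus Z$ is the union of the relative interiors of the remaining facets and ridges.
\end{proof}

\begin{example}\label{ex:sharp}
Let $M=A$ and $n=d\ge2$. This module is pure and uniform, because $A$ is a Noetherian domain, and $\Delta(A)=V$. Let $\Sigma$ be the fan of coordinate orthants. Deleting the $d$ orthants that share a ridge with the positive orthant separates it from the negative one. So $d-1$ cannot be replaced by $d$, for any crossed product of rank $d$.
\end{example}

\section{Decomposition of modules}\label{sec:modules}

It remains to treat Problem~\ref{prob}(3).

\begin{theorem}\label{thm:split}
Let $M$ be pure of dimension $d\ge2$. Then $\Delta(M)$ is the union of its facets. Suppose that $\Delta(M)=\Delta_1\cup\Delta_2$, where $\Delta_1$ and $\Delta_2$ are non-empty unions of facets with $\dim(\Delta_1\cap\Delta_2)\le d-2$. Then there is an exact sequence
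\[
0\to M\to M_1\oplus M_2\to M_{12}\to0
\]
with $\Delta(M_i)=\Delta_i$ and $\Delta(M_{12})\subset\Delta_1\cap\Delta_2$.
\end{theorem}

\begin{proof}
Since $M$ is Noetherian, there is an irredundant decomposition $0=N_1\cap\dots\cap N_s$ with every $M/N_j$ uniform. The non-zero submodule $\bigcap_{i\neq j}N_i$ of $M$ embeds in $M/N_j$, and it meets every non-zero submodule there. So $M/N_j$ is pure of dimension $d$. As $\Delta(M)=\bigcup_j\Delta(M/N_j)$, the first assertion follows from Theorem~\ref{thm:main}(1).

By Theorem~\ref{thm:main}, the set $\Delta(M/N_j)\setminus(\Delta_1\cap\Delta_2)$ is connected and dense in $\Delta(M/N_j)$. Hence $\Delta(M/N_j)$ is contained in exactly one of $\Delta_1$ and $\Delta_2$. Let $L_i$ be the intersection of the $N_j$ with $\Delta(M/N_j)\subset\Delta_i$, and put
\[
M_i=M/L_i,\qquad M_{12}=M/(L_1+L_2).
\]
The sequence is exact because $L_1\cap L_2=0$. Theorem~\ref{thm:known}(1) gives
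\[
\Delta(M_i)\subset\Delta_i,\qquad \Delta(M_{12})\subset\Delta_1\cap\Delta_2,\qquad \Delta(M_1)\cup\Delta(M_2)=\Delta(M).
\]
The points of $\Delta_i$ outside $\Delta_1\cap\Delta_2$ are dense in $\Delta_i$, so $\Delta(M_i)=\Delta_i$.
\end{proof}

\begin{remark}
Suppose that $d\ge2$ is the least dimension of a non-zero $A$-module, as it is for holonomic modules. Then every module of dimension $d$ is pure, and $M_{12}=0$. Such a module is therefore a direct sum of submodules, one for each connected component of its facet graph.
\end{remark}

\begin{corollary}\label{cor:ext}
Let $N$ and $N'$ be simple modules of the same dimension $d\ge2$. If $\Delta(N)\cap\Delta(N')$ is contained in a set $Z$ of the form \eqref{eq:Z}, then $\Ext^1_A(N',N)=0$. This holds in particular when the intersection has dimension at most $d-2$.
\end{corollary}

\begin{proof}
Let $0\to N\to M\to N'\to0$ be a non-split extension. The only non-zero submodules of $M$ are $N$ and $M$, so $M$ is pure and uniform. The set $\Delta(M)\setminus Z$ is the disjoint union of the relatively closed sets $\Delta(N)\setminus Z$ and $\Delta(N')\setminus Z$. Both are non-empty, by Theorem~\ref{thm:main} for $N$ and $N'$. This contradicts the same theorem for $M$.
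\end{proof}

\begin{example}
Let $A_q$ be the $\CC$-algebra generated by $x^{\pm1}$ and $y^{\pm1}$ with $xy=qyx$, where $q$ is not a root of unity. The modules
\[
L=A_q/(y-1)A_q,\qquad L'=A_q/(x-1)A_q
\]
are simple, and their fans are the two coordinate axes. We have $\Ext^1_{A_q}(L,L')=L'/L'(y-1)\simeq\CC$.

Over $A_q\otimes A_q$, consider the simple modules $L\boxtimes L$ and $L\boxtimes L'$. Their fans are planes that meet in a line. By the K\"unneth formula, these modules have a non-split extension. So the dimension bound in Corollary~\ref{cor:ext} cannot be improved.
\end{example}

\section{Appendix}

We prove Lemma~\ref{lem:BS} by the distance argument of \cite{BS}. We may assume that $C\neq\{0\}$. Choose a Euclidean inner product on $\Gamma_\RR$, with norm $|\cdot|_2$, and let $L\subset\Gamma_\RR$ be the real cone dual to $C$. Thus $C^\vee=L\cap\Gamma$.

By \eqref{eq:criterion}, for each unit vector $\chi\in C$ there is a finite set $\Phi\subset\Gamma$ such that $X\subset XA_\Phi$ and $\chi>0$ on $\Phi$. The unit vectors of $C$ form a compact set. So finitely many sets $\Phi$ suffice, and there are constants $\delta,\kappa>0$ with the following property. For every unit vector $\chi\in C$, one of these sets satisfies
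\[
\chi(\eta)\ge\delta\quad\text{and}\quad|\eta|_2\le\kappa\qquad(\eta\in\Phi).
\]

Let $t(\gamma)$ be the distance from $\gamma$ to $L$, and put $t_0=(\kappa^2+1)/(2\delta)$. Suppose that $t=t(\gamma)>t_0$, and let $v$ be the point of $L$ nearest to $\gamma$. The form $\chi=\langle v-\gamma,\,\cdot\,\rangle/t$ is non-negative on $L$, so it is a unit vector of $C$. For the corresponding set $\Phi$ and every $\eta\in\Phi$, we have
\[
t(\gamma+\eta)^2\le|\gamma+\eta-v|_2^2=t^2-2t\chi(\eta)+|\eta|_2^2\le t^2-1.
\]
Since $XA_\gamma\subset XA_{\gamma+\Phi}$, induction on $\lfloor t(\gamma)^2\rfloor$ gives $M=XA_S$, where $S=\{\gamma\in\Gamma\mid t(\gamma)\le t_0\}$.

The cone $L$ is generated by finitely many lattice vectors, so every point of $L$ is within a bounded distance of $C^\vee$. Hence $S\subset S_0+C^\vee$ for some finite set $S_0\subset\Gamma$. The elements $xu_\gamma$ with $x\in X$ and $\gamma\in S_0$ then generate $M$ over $A_{C^\vee}$. \qed

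\begin{thebibliography}{GHM$^+$21}

\bibitem[BiG84]{BiG}
R.~Bieri and J.~R.~J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem[BS80]{BS}
R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

\bibitem[BJS$^+$07]{BJSST}
T.~Bogart, A.~N. Jensen, D.~Speyer, B.~Sturmfels and R.~R. Thomas, \emph{Computing tropical varieties}, J. Symbolic Comput. \textbf{42} (2007), 54--73.

\bibitem[BrG00]{BrG}
C.~J.~B. Brookes and J.~R.~J. Groves, \emph{Modules over crossed products of a division ring by a free abelian group.~I}, J. Algebra \textbf{229} (2000), 25--54.

\bibitem[CP12]{CP}
D.~Cartwright and S.~Payne, \emph{Connectivity of tropicalizations}, Math. Res. Lett. \textbf{19} (2012), 1089--1095.

\bibitem[EKL06]{EKL}
M.~Einsiedler, M.~Kapranov and D.~Lind, \emph{Non-archimedean amoebas and tropical varieties}, J. Reine Angew. Math. \textbf{601} (2006), 139--157.

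\bibitem[GHM$^+$21]{GHM}
F.~Gandini, M.~Hering, D.~Maclagan, F.~Mohammadi, J.~Rajchgot, A.~K. Wheeler and J.~Yu, \emph{Toric and tropical Bertini theorems in positive characteristic}, preprint, 2021.

\bibitem[Har62]{Har}
R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[HH94]{HH}
M.~Hochster and C.~Huneke, \emph{Indecomposable canonical modules and connectedness}, Contemp. Math. \textbf{159} (1994), 197--208.

\bibitem[MY22]{MY}
D.~Maclagan and J.~Yu, \emph{Higher connectivity of tropicalizations}, Math. Ann. \textbf{384} (2022).

\bibitem[Vog91]{Vog}
D.~A. Vogan, Jr., \emph{Associated varieties and unipotent representations}, Harmonic analysis on reductive groups, Progr. Math., vol.~101, Birkh\"auser, 1991, 315--388.

\bibitem[Wad05a]{W1}
S.~J. Wadsley, \emph{Polyhedrality of the Brookes--Groves invariant for the non-commutative torus}, J. Algebra \textbf{293} (2005).

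\bibitem[Wad05b]{W2}
S.~J. Wadsley, \emph{Homogeneity and rigidity of the Brookes--Groves invariant for the non-commutative torus}, 2005.

\end{thebibliography}

\end{document}
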